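\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Phase transition for stochastic Volterra equations]{Phase transition for limit distributions of stochastic Volterra equations with completely monotone kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H20; 45D05; Secondary 60B10; 82C26}
\keywords{stochastic Volterra equation; limit distribution; symmetry breaking; Markovian lift; renormalisation}

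\begin{abstract}
We study finite-dimensional stochastic Volterra equations with a non-integrable completely monotone kernel $k$, a confining Lipschitz drift and non-degenerate additive noise. When the nonlinearity is small, such equations are known to forget their initial state. We prove that this fails in general and that the critical decay exponent of the kernel is $1/2$. For a rotation invariant gradient drift in the plane and an explicit kernel with $k(t)=t^{-1/2+o(1)}$, the solution has a circle of limit distributions and remembers the direction of its initial state forever. Such symmetry breaking is impossible when $k\notin L^2(\R_+)$, and every drift forgets when the decay exponent is smaller than $1/2$. In dimension one, for every kernel and drift in our class, the initial state is forgotten for all but countably many constant shifts of the drift.
\end{abstract}

\maketitle

\section{Introduction}

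\subsection{Framework}
Let $W$ be a standard Brownian motion in $\R^d$, let $\sigma>0$, and let $F:\R^d\to\R^d$ be bounded and Lipschitz continuous. For a bounded continuous function $g$ we consider
\begin{equation}\label{SVE}
 u(t)=g(t)+\int_0^t k(t-s)\big(-u(s)+F(u(s))\big)\,ds+\sigma\int_0^t k(t-s)\,dW_s .
\end{equation}
The kernel belongs to the class
\[
 \mathcal K=\big\{k\in C^1([0,\infty)):\ k \text{ is completely monotone},\ k(0)=1,\ k\notin L^1(\R_+)\big\}.
\]
When $g\equiv x$ we denote the solution by $u(t;x)$. For $k\equiv1$, equation \eqref{SVE} is an elliptic diffusion with confining drift, and it has a single limit distribution for every $F$ and $\sigma$. We ask how much memory is needed to destroy this property.

\subsection{Mild formulation}
For $\mu>0$ the solution $e_\mu$ of $e_\mu+\mu\,k*e_\mu=k$ is completely monotone, with $e_\mu(0)=1$ and $\int_0^\infty e_\mu=1/\mu$; see \cite[Chapter 5]{GLS}. Equation \eqref{SVE} is equivalent to
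\begin{equation}\label{mild}
 u(t)=\xi(t)+\int_0^t e_1(t-s)F(u(s))\,ds+\sigma\int_0^t e_1(t-s)\,dW_s,\qquad \xi=g-e_1*g .
\end{equation}
In particular, all moments of $u(t)$ are bounded uniformly in time. For $g\equiv x$ we have $\xi(t)=x\int_t^\infty e_1\to0$, so the linear part of the equation forgets $x$.

\subsection{Limit distributions}
Bianchi, Bonaccorsi and Friesen \cite{BBF} proved, in a general Hilbert space setting, that for small nonlinearities $u(t)$ converges in law whenever $\xi(t)$ converges, and that the limit depends on $\xi$ only through $\xi(\infty)$. In that regime the initial state is forgotten as soon as $k\notin L^1(\R_+)$. Related results hold for affine equations \cite{FJ} and, again under smallness conditions, for Markovian lifts \cite{BBCF}. Hamaguchi \cite{Ham} replaced smallness by ellipticity and a Lyapunov condition, for kernels that decay exponentially. For slowly decaying memory the standard tool is a Girsanov coupling \cite{BM,HMN}, which needs the force exerted by the remote past to be square integrable.

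These results leave open whether the smallness and decay assumptions are needed at all once the noise is non-degenerate. Our main theorem shows that they cannot both be dropped. We identify $\R^2$ with $\C$ and put
\begin{equation}\label{F}
 F(u)=\frac{\kappa u}{\sqrt{1+|u|^2}} .
\end{equation}
This is a smooth gradient with Lipschitz constant $\kappa$. For $\kappa<1$, \cite{BBF} gives a single limit distribution for every $k\in\mathcal K$ and every $\sigma$.

\begin{Theorem}[phase transition]\label{thm1}
Let $d=2$ and let $F$ be given by \eqref{F} with $\kappa\in(1,2)$. For every sufficiently small $\sigma>0$ there exist a kernel $k\in\mathcal K$ with
\[
 k(t)=t^{-1/2+o(1)},\qquad t\to\infty,
\]
and a probability measure $q$ on $\C$ with real, strictly positive mean, such that the following assertions hold.
\begin{enumerate}
\item[(a)] For every $x\ne0$ the law of $u(t;x)$ converges, in every Wasserstein distance $W_p$ with $p<\infty$, to the image of $q$ under multiplication by $x/|x|$.
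\item[(b)] There is a bounded continuous $g$ with $\xi(t)\to0$ for which the law of $u(t)$ does not converge.
\end{enumerate}
\end{Theorem}

Thus, as soon as the Lipschitz constant exceeds the contraction threshold, $\xi(\infty)$ need neither determine the limit distribution nor guarantee its existence.\footnote{The smallness condition in Theorem 1.2 of the arXiv version of \cite{BBF} is printed with the linear growth constant of $F$. It must be imposed on the Lipschitz constant too, as it is in the contraction estimate of that paper. Indeed, the linear growth constant of \eqref{F} is $\kappa/\sqrt8<1$.} The kernel is given explicitly in Section \ref{sec:kernel}. To our knowledge, this is the first finite-dimensional Volterra equation with a completely monotone kernel, confining drift and non-degenerate noise for which a phase transition has been established.

\subsection{Characterization of the threshold}
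The decay of the kernel in Theorem \ref{thm1} is optimal in two senses.

\begin{Theorem}[loss of memory]\label{thm2}
Let $k\in\mathcal K$ and $\sigma>0$.
\begin{enumerate}
\item[(a)] If $d=2$ and $F$ commutes with rotations, then there is a constant $C=C(F,\sigma,x)$ such that for all $\vartheta\in\R$ and $t>0$
\[
 \big\|\Law(u(t;x))-\Law(e^{\ii\vartheta}u(t;x))\big\|_{\TV}\le C|\vartheta|\,\|k\|_{L^2([0,t])}^{-1}.
\]
Hence all limit distributions are rotation invariant when $k\notin L^2(\R_+)$.
\item[(b)] If $k(t)\ge t^{-\gamma}$ for some $\gamma<1/2$ and all large $t$, then for every $d$, $F$, $x$ and $x'$
\[
 \big\|\Law(u(t;x))-\Law(u(t;x'))\big\|_{\TV}\longrightarrow0 .
\]
\end{enumerate}
\end{Theorem}

The kernel of Theorem \ref{thm1} lies in no $L^p(\R_+)$ with $p<2$, and by part (a) it has to lie in $L^2(\R_+)$. So the threshold for the nonlinear equation is $L^2$, whereas that of the contractive theory is $L^1$. Part (b) is a version of the argument of \cite{BM}, included to establish sharpness.

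For scalar equations the conclusion of the contractive theory survives generically, for the whole class $\mathcal K$ and without smallness.

\begin{Theorem}[dimension one]\label{thm3}
Let $d=1$, $k\in\mathcal K$ and $\sigma>0$. For all but countably many $c\in\R$, the solution $u(t;x)$ of \eqref{SVE} with $F+c$ in place of $F$ has a limit distribution, and this distribution is independent of $x$.
\end{Theorem}

For discrete chains with infinite memory, non-uniqueness was discovered by Bramson and Kalikow \cite{BK}. Square summable variations imply uniqueness \cite{JO}, and the exponent two is optimal \cite{BHS}. In those examples the dependence on the past is a nonlinear functional designed for the purpose. In \eqref{SVE} the past acts only through a linear average with positive, completely monotone weights, and the nonlinearity is fixed.

The mechanism is the following. The memory consists of moving averages $M_1,M_2,\dots$ of $u$ over widely separated times. Each $M_n$ settles on a circle and diffuses along it. As there is no restoring force along the circle, the very weak field exerted by $M_{n+1}$ is enough to orient $M_n$, and this response in turn drives $M_{n+1}$ onto a circle. Rotation invariance keeps the effective noise from growing from one scale to the next, which is why the exponent $1/2$ can be reached.

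Several ideas are borrowed. Sparse scales come from \cite{BK} and from Dyson's hierarchical model \cite{Dy}. The instability at a single scale is of the mean-field type studied in \cite{Da}. We average with correctors as in \cite{PSV} and compute mobilities by Girsanov's theorem as in \cite{LR}. Theorem \ref{thm2}(a) is a Mermin--Wagner argument \cite{MW}, and Theorem \ref{thm3} is in the spirit of Hulse's work on attractive chains \cite{Hu}.

\begin{Remark}
Theorem \ref{thm1} identifies the threshold for the class $\mathcal K$, and its proof uses the separation of scales in the kernel. We do not decide whether the transition also occurs for regularly varying kernels such as $(1+t)^{-\gamma}$ with $\gamma\in(1/2,1]$.
\end{Remark}

\subsection{Structure of this work}
Section 2 constructs the kernel and collects estimates for its Markovian lift. Section 3 contains the induction over scales. Theorem \ref{thm1} is proved in Section 4, and Theorems \ref{thm2} and \ref{thm3} in Section 5.

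\section{Kernels and Markovian lifts}

\subsection{Equivalence of formulations}
A non-zero function is a Stieltjes function if and only if its reciprocal is a complete Bernstein function \cite[Theorem 7.3]{SSV}. With our normalisations, this shows that
\[
 \frac1{\widehat k(z)}=z+\int_{(0,\infty)}\frac{z}{z+\lambda}\,\mathfrak m(d\lambda)
\]
is a bijection between $\mathcal K$ and the finite measures $\mathfrak m$ on $(0,\infty)$. Put $L(t)=\int e^{-\lambda t}\,\mathfrak m(d\lambda)$ and $J=-L'$. Then $k+L*k=1$. Consequently \eqref{SVE} with $g\equiv x$ is equivalent to
\begin{equation}\label{memory}
 du(t)=\Big(F(u(t))-u(t)-\int_0^\infty J(s)\big(u(t)-u(t-s)\big)ds\Big)dt+\sigma\,dW_t,
\end{equation}
where $u=x$ on $(-\infty,0]$.

Since the noise is additive, solutions are measurable functions of the driving path. Adding an adapted drift $v$ on $[0,t]$ therefore produces a law whose relative entropy with respect to the original one is at most $(2\sigma^2)^{-1}\E\int_0^t|v|^2$. By Pinsker's inequality, the total variation distance between the two laws is at most
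\begin{equation}\label{Pinsker}
 \frac1{2\sigma}\Big(\E\int_0^t|v(s)|^2ds\Big)^{1/2}.
\end{equation}

\subsection{The hierarchical kernel}\label{sec:kernel}
Until the end of Section 4, $d=2$ and $F$ is given by \eqref{F}. Fix a large integer $n_0$ and put
\[
 \nu_n=n+n_0,\qquad \beta_n=\nu_n^4,\qquad \Lambda_n=\exp\big(e^{\sqrt{\nu_n}}\big),\qquad n\ge0.
\]
Define weights $w_n$ and times $T_n$, $n\ge1$, by
\begin{equation}\label{scales}
 w_{n+1}=\frac{\beta_n}{\Lambda_n}\,w_n,\qquad \sum_{n\ge1}w_n=1,\qquad T_n=\frac{\Lambda_n}{w_n^2}.
\end{equation}
Let $k\in\mathcal K$ correspond to $\mathfrak m=\sum_n w_n\delta_{1/T_n}$. Note that $w_1\to1$ as $n_0\to\infty$, and that for large $n_0$
\begin{equation}\label{growth}
 T_{n+1}\ge2T_n,\qquad \sum_{i\le n}w_iT_i\le2w_nT_n,\qquad \log T_n\le\nu_n\log\Lambda_n .
\end{equation}

\begin{Lemma}\label{lem:kernel}
We have $k(t)=t^{-1/2+o(1)}$.
\end{Lemma}
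\begin{proof}
For each fixed $j$ we have $\log\Lambda_{n+1}/\log\Lambda_{n-j}\to1$, so $\log\Lambda_{n+1}=o(\log T_n)$. Thus $w_n$ and $w_{n+1}$ are both $t^{-1/2+o(1)}$ for $t\in[T_n,T_{n+1}]$. For such $t$, \eqref{growth} gives $w_{n+1}/2\le1/\widehat k(1/t)\le5w_n$. Since $k$ is non-increasing, $K(t)=\int_0^tk$ is comparable to $\widehat k(1/t)$, and hence $K(t)=t^{1/2+o(1)}$. Finally, $t^{-1-\eta}(K(t^{1+\eta})-K(t))\le k(t)\le K(t)/t$ for every $\eta>0$ and $t>1$.
\end{proof}

For this kernel, \eqref{memory} becomes
\begin{equation}\label{lift}
 du=\Big(F(u)-2u+\sum_{i\ge1}w_iM_i\Big)dt+\sigma\,dW,\qquad T_i\,dM_i=(u-M_i)\,dt,
\end{equation}
with $u(0)=M_i(0)=x$. General bounded initial values correspond to
\begin{equation}\label{generalg}
 g=u(0)\,k+k*\sum_{i\ge1}w_iM_i(0)e^{-\,\cdot\,/T_i}.
\end{equation}

\subsection{Truncated systems}
Let $n\ge0$ and $a\in\C$. \emph{Level $n$ with input $a$} is the Markov process $Z=(u,M_1,\dots,M_n)$ obtained from \eqref{lift} on replacing $\sum_{i>n}w_iM_i$ by $w_{n+1}a$. It is equivariant under simultaneous rotations and reflections of $Z$ and $a$. We write $|z|$ for the largest modulus of a coordinate of $z$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$.

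The \emph{natural clock} of level $n$ measures time in units of $w_{n+1}^{-2}$. In this clock $B_t=w_{n+1}W_{t/w_{n+1}^2}$ is a standard Brownian motion, and input and noise enter only through the sum $a\,dt+\sigma\,dB$. The next two lemmas are stated in the original time, with $T_0=1$.

\begin{Lemma}\label{lem:apriori}
Start level $n$ at $z$ and put $H=\kappa+w_{n+1}|a|$. Then $Z=Z^b+Z^g$, where
\[
 |Z^b_t|\le\min\big\{\max(|z|,H),\ H+2|z|e^{-t/(4T_n)}\big\}
\]
and $Z^g$ is a centred Gaussian process with
\[
 \E|M^g_i(t)|^2\le2\sigma^2/T_i,\qquad \E|Z_t^g|^p\le C_p,\qquad \P\Big(\sup_{s\le t}|Z_s^g|>y\Big)\le C(1+t)e^{-cy^2}.
\]
The constants do not depend on $n$ or $n_0$.
\end{Lemma}
\begin{proof}
Let $Z^g$ solve the system with $F=0$, $a=0$ and $z=0$. This linear system is cooperative, so $u^g=\sigma f*dW$ with $0\le f\le1$ and $\int f\le1$. The corresponding kernel of $M_i^g$ is bounded by $1/T_i$ and has integral at most one. This gives the moment bounds. The maximal inequality follows from $\E|u^g_t-u^g_s|^2\le C|t-s|$ and $|M_i^g(t)|\le\sup_{s\le t}|u^g_s|$.

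The remainder $Z^b$ satisfies $|u^b|'\le H-2|u^b|+\sum_{i\le n}w_i|M_i^b|$ and $T_i|M_i^b|'\le|u^b|-|M_i^b|$. Both the constant $\max(|z|,H)$ and $H+|z|e^{-t/(4T_n)}(1,\frac43,\dots,\frac43)$ are supersolutions.
\end{proof}

\begin{Lemma}\label{lem:exact}
Let $n\ge1$, and let $z,z'$ have the same $u$-coordinate, with $|z-z'|\le\Lambda_n$. At time $t_*=\Lambda_n^{0.1}T_n$, the laws of level $n$ started at $z$ and at $z'$ are at total variation distance at most
\[
 \sigma^{-1}\sum_{i\le n}w_i\sqrt{T_i}\,|M_i-M_i'|+\Lambda_n^{-1}.
\]
\end{Lemma}
\begin{proof}
We force $u'=u+f$ by an additional drift. Here $f=P(d/ds)\phi$, the function $\phi(s)$ equals $((t_*-s)(s-t_*+1))^{n+1}$ on $[t_*-1,t_*]$ and zero elsewhere, and $P$ is a polynomial of degree less than $n$. Since $\int e^{s/T_i}f=P(-1/T_i)\int e^{s/T_i}\phi$, Lagrange interpolation allows us to arrange $M_i'(t_*)=M_i(t_*)$ for all $i$. The nodes are $1/(2T_n)$-separated, so by \eqref{growth}
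\[
 \|f\|_{C^1}\le(CnT_n)^{Cn}\Lambda_n\exp(-\Lambda_n^{0.1})\le\Lambda_n^{-2}.
\]
The additional drift is bounded by $\sum_iw_i|M_i-M_i'|e^{-t/T_i}+C\|f\|_{C^1}\mathbf 1_{[t_*-1,t_*]}(t)$. Now apply \eqref{Pinsker}.
\end{proof}

\section{Renormalisation}

\subsection{The induction hypothesis}
Put $A_n=\exp(\beta_n^4)$ and $\rho_*=\frac12\sqrt{\kappa^2-1}$. We consider three properties of level $n$ in its natural clock. They involve constants $c_*\in(0,\frac14]$ and $\varsigma_*<\infty$.
\begin{enumerate}
\item[(H1)] For $|a|\le\nu_n$ there is an invariant law $\pi_n^a$, and the law of $Z_t$ started at $z$ is within total variation distance $A_n(1+|z|)e^{-t/A_n}$ of it.
\end{enumerate}
By symmetry, the mean of $u$ under $\pi_n^a$ then has the form $\bar u_n(a)=m_n(|a|)\,a/|a|$, with $m_n$ real and $m_n(0)=0$.
\begin{enumerate}
\item[(H2)] There is $\rho_n\in[\rho_*,2]$ with $m_n(\rho_n)=\rho_n$ and
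\[
 \frac{m_n(r)-r}{\rho_n-r}\ge c_*\min(r,1),\qquad r\in[0,\nu_n]\setminus\{\rho_n\}.
\]
\item[(H3)] In the stationary regime with input $\rho_n$, the limit $\varsigma_n^2=\lim_{t\to\infty} t^{-1}\E(\int_0^t\Im u)^2$ satisfies $\varsigma_n\le\varsigma_*$.
\end{enumerate}

\begin{Proposition}\label{prop:main}
Let $\sigma$ be small. There are $c_*$ and $\varsigma_*$ such that, for $n_0$ large, {\rm(H1)--(H3)} hold for all $n\ge0$.
\end{Proposition}

We first record some consequences of (H1). For $t\le\infty$ put
\[
 \Phi_t(z,a)=\int_0^t\big(\E_z^au_s-\bar u_n(a)\big)\,ds .
\]

\begin{Lemma}\label{lem:reg}
Assume {\rm(H1)}. Then on the disc $|a|\le\nu_n$ the $C^2$-norms of $\bar u_n$ and $\Phi_t(z,\cdot)$ are at most $A_n^C$ and $A_n^C(1+|z|)^C$, respectively. For real input the limiting variance $\varsigma^2$ as in {\rm(H3)} exists, and $|\E_z(\int_0^t\Im u)^2-\varsigma^2t|\le A_n^C(1+|z|)^C$.
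\end{Lemma}
\begin{proof}
By (H1), Lemma \ref{lem:apriori} and the Cauchy--Schwarz inequality, expectations of functions of polynomial growth converge with error at most $A_n^C(1+|z|)^Ce^{-t/(2A_n)}$. Differentiating the Girsanov density shows that the derivatives of $a\mapsto\E_z^au_t$ up to order three are at most $C(1+t)^{3/2}(\nu_n+|z|)$. By interpolation, the $C^2$-norm of $\E_z^a(u_{t+1}-u_t)$ is at most $A_n^C(1+|z|)^C(1+t)^{3/2}e^{-t/(6A_n)}$. Summation gives the first assertion. The second follows from $\E_z(\int_0^t\Im u)^2=2\int_0^t\E_z[\Im u_s\,\Im\Phi_{t-s}(Z_s,a)]\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $n=0$]
Level $0$ is the gradient diffusion with potential $|u|^2-\kappa\sqrt{1+|u|^2}-w_1a\cdot u$, whose Hessian is at least $2-\kappa$. This gives (H1) for large $n_0$, as well as $\varsigma_0\le\sigma/(2-\kappa)$. We take $\varsigma_*=(1+2\sigma/(2-\kappa))/\rho_*$.

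As $\sigma\to0$ and $w_1\to1$, Laplace's method shows that $m_0$ converges locally in $C^1$ to the inverse of $v\mapsto2v-\kappa v/\sqrt{1+v^2}$. This inverse has exactly two fixed points in $[0,\infty)$. They are $0$, where its slope exceeds one, and $2\rho_*$, where its slope is less than one. Moreover, stationarity gives $m_0(r)\le(\kappa+r)/2$ for all $r\ge0$. Hence (H2) holds with some $c_*=c_*(\kappa)$ and $\rho_0\in[\frac32\rho_*,1.8]$.
\end{proof}

We now fix $\sigma$, let $n\ge1$, and assume (H1)--(H3) for level $n-1$. We abbreviate
\[
 (\Lambda,\beta,\nu,M)=(\Lambda_n,\beta_n,\nu_n,M_n),\qquad(\bar u,m,\rho,\varsigma)=(\bar u_{n-1},m_{n-1},\rho_{n-1},\varsigma_{n-1}),
\]
and $\Phi_t$ refers to level $n-1$. Constants depend on neither $n$ nor $n_0$, so a statement valid for large $\Lambda$ holds for all $n$ once $n_0$ is large. We use three conventions.
\begin{itemize}
\item $x\lesssim y$ means $|x|\le C_\eta\Lambda^\eta y$ for every $\eta>0$. Thus $\exp(\nu^C)\lesssim1$, $A_n\lesssim1$ and $\log\Lambda\lesssim1$.
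\item An event is \emph{negligible} if its probability is at most $C_p\Lambda^{-p}$ for every $p$.
\item $\e$ denotes any quantity bounded in modulus by $C\Lambda^{-c}$ for some fixed $c>0$.
\end{itemize}

Unless stated otherwise, time is measured in the natural clock of level $n-1$, which we call the \emph{fast clock}, and $B$ is the corresponding Brownian motion. Level $n$ with input $a$ is then the process $Z=(Y,M)$ in which
\[
 Y \text{ is level } n-1 \text{ with input } M+\beta a/\Lambda,\qquad \dot M=(u-M)/\Lambda .
\]
Its law is denoted by $\P_z^a$, and $\P_z=\P^0_z$. We always assume $|a|\le\nu$. Up to time $t$,
\begin{equation}\label{density}
 \frac{d\P_z^a}{d\P_z}=\exp\Big(\frac{\beta\,a\cdot B_t}{\sigma\Lambda}-\frac{\beta^2|a|^2t}{2\sigma^2\Lambda^2}\Big).
\end{equation}
Events that are determined by time $\Lambda^{1.9}$ and are negligible under $\P_z$ are therefore negligible under $\P_z^a$. One unit of the natural clock of level $n$ equals $\Lambda^2/\beta^2$ fast units.

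By Lemma \ref{lem:apriori} and \eqref{growth}, if $|z|\le\log\Lambda$, then outside a negligible event
\begin{equation}\label{bounded}
 |Z_t|\le2\log\Lambda\ \text{ on }[0,\Lambda^3],\qquad |Z_t|\le\log\Lambda\ \text{ on }[\Lambda^{1.1},\Lambda^3],\qquad |M_{\Lambda^{1.1}}|\le5 .
\end{equation}

\subsection{Averaging}
We cut time into blocks of length $\ell=\Lambda^{0.01}$, and tacitly round longer times to multiples of $\ell$. Define the corrected slow variable
\[
 X=M+\Lambda^{-1}\Phi_\infty(Y,M),
\]
with $X=M$ when $|M|>\nu_{n-1}$. Below, $m(r)/r$ means $m'(0)$ at $r=0$.

\begin{Lemma}\label{lem:block}
Let $|z|\le2\log\Lambda$ and $r=|M_0|\le\nu/2$, and let $\tau$ be a unit vector orthogonal to $M_0$. Under $\P_z$,
\begin{equation}\label{block}
 X_\ell-X_0=\frac\ell\Lambda\big(\bar u(X_0)-X_0\big)+\frac\zeta\Lambda+R,
\end{equation}
where $R$ is deterministic, $|R|\le\ell^3\Lambda^{-2}$, $\E\zeta=0$, and $\|\zeta\|_p\lesssim\ell$ for every $p$. Moreover,
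\begin{align}
 \E[(\zeta\cdot\tau)B_\ell]&=\sigma\ell\Big(\frac{m(r)}r\,\tau+\e\Big),\label{cov}\\
 \E[(\zeta\cdot\tau)^2]&=\ell(\varsigma^2+\e)\qquad\text{if }|r-\rho|\le2\Lambda^{-0.4}.\label{var}
\end{align}
\end{Lemma}
\begin{proof}
Let $\mathbb Q$ be the law under which $Y$ has the constant input $M_0$, while $M$ is still computed from $u$. We stop when $|Z|$ exceeds $3\log\Lambda$, which is negligible under both laws. Then $|M_t-M_0|\lesssim\ell/\Lambda$ on $[0,\ell]$, so that $\|d\P_z/d\mathbb Q-1\|_2\lesssim\ell^{3/2}/\Lambda$. By Lemma \ref{lem:reg},
\[
 \Lambda(X_\ell-X_0)-\ell\big(\bar u(X_0)-X_0\big)-\zeta^0\lesssim\ell^2/\Lambda,
\]
where
\[
 \zeta^0=\int_0^\ell\big(u_t-\bar u(M_0)\big)dt+\Phi_\infty(Y_\ell,M_0)-\Phi_\infty(Y_0,M_0).
\]
This variable is centred under $\mathbb Q$ and has all $L^p$-norms $\lesssim\ell$. Its mean under $\P_z$ is therefore $\lesssim\ell^{5/2}/\Lambda$. This proves \eqref{block} with $\zeta=\Lambda(X_\ell-\E X_\ell)$.

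Since $\bar u(M_0)\cdot\tau=0$, we have $\|\zeta\cdot\tau-\int_0^\ell u\cdot\tau\|_p\lesssim1$. Under $\mathbb Q$, Girsanov's theorem identifies the covariance of $\int_0^\ell u\cdot\tau$ and the driving Brownian motion at time $\ell$ with
\[
 \sigma\nabla_a\big[\ell\,\bar u(a)\cdot\tau+\Phi_\ell(Y_0,a)\cdot\tau\big]_{a=M_0}.
\]
Here $\nabla_a(\bar u\cdot\tau)=\tau\,m(r)/r$, and the gradient of the second term is $\lesssim1$. The driving Brownian motions under the two laws differ by $\lesssim\ell^2/\Lambda$. This gives \eqref{cov}. For \eqref{var} we compare instead with the constant input $\rho M_0/r$. The density is then $1+O(\ell\Lambda^{-0.4})$ in $L^2$, and the last assertion of Lemma \ref{lem:reg} applies.
\end{proof}

By (H2) we have $m(r)/r\ge1$ for $r\le\rho$. So \eqref{cov}, \eqref{var} and the Cauchy--Schwarz inequality give
\begin{equation}\label{lowervar}
 \E|\zeta|^2\ge\sigma^2\ell/2\quad\text{for }r\le\rho,\qquad \varsigma\ge\sigma/2 .
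\end{equation}

\subsection{The modulus}
Let
\[
 G=\big\{z:\ |z|\le\log\Lambda,\ \big||M|-\rho\big|\le\Lambda^{-0.4}\big\}.
\]

\begin{Lemma}\label{lem:radial}
Let $|z|\le\log\Lambda$. Outside a $\P_z$-negligible event the following assertions hold.
\begin{enumerate}
\item[(a)] If $\Lambda^{-0.4}\le|M_0|\le\nu/4$, then up to time $\Lambda^3$ the modulus $|M_t|$ stays within $\Lambda^{-0.4}$ of the interval with endpoints $|M_0|$ and $\rho$.
\item[(b)] $Z_t\in G$ for all $t\in[\Lambda^{1.45},\Lambda^3]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose first that $M_0$ is as in (a), and put $r_j=|X_{j\ell}|$. We stop when $|Z|>2\log\Lambda$, which is negligible by \eqref{bounded}, or when $|M|>\nu/2$ or $r_j<\Lambda^{-0.41}$. Before that, $|M_t|-r_j\lesssim\ell/\Lambda$ on the $j$-th block. Taylor's formula and \eqref{block} give
\begin{equation}\label{radial}
 r_{j+1}-r_j=\frac\ell\Lambda\big(m(r_j)-r_j\big)+O\Big(\frac{\ell^3\Lambda^{-2}}{\min(r_j,1)}\Big)+d_{j+1},
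\end{equation}
where the $d_j$ are martingale differences with $\|d_j\|_p\lesssim\ell/\Lambda$. By Burkholder's inequality and a union bound, outside a negligible event every sum of $N$ consecutive $d_j$ is at most $\ell\sqrt N\Lambda^{-0.99}$ in modulus.

By (H2), during $N$ consecutive steps with $|r_j-\rho|\ge\Lambda^{-0.41}$, the distance to $\rho$ decreases by at least
\[
 c\,\ell N\Lambda^{-1.41}-\ell\sqrt N\Lambda^{-0.99}.
\]
This quantity is at least $-\Lambda^{-1/2}$ for all $N$, and it exceeds $\nu$ when $N\ell\ge\Lambda^{1.42}$. Single steps are smaller than $\Lambda^{-0.9}$. Hence the last two stopping conditions are never met, (a) holds, and $|r_j-\rho|\le2\Lambda^{-0.41}$ from time $\Lambda^{1.42}$ on.

For (b), by \eqref{bounded} it remains to bound the time needed to leave $\{|X|\le2\Lambda^{-0.4}\}$. In this set $X\cdot(\bar u(X)-X)\ge0$. By \eqref{block} and \eqref{lowervar}, the conditional mean of $r_{j+1}^2-r_j^2$ is therefore at least
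\[
 \tfrac12\sigma^2\ell\Lambda^{-2}-4\ell^3\Lambda^{-2.4}\ge c\,\ell\Lambda^{-2}.
\]
By optional stopping, the first time at which the process leaves this set or violates $|Z|\le2\log\Lambda$ has mean at most $C\Lambda^{1.2}$, uniformly in the starting point. By the Markov property it exceeds $\Lambda^{1.3}$ only on a negligible event.
\end{proof}

\subsection{Couplings}

\begin{Lemma}\label{lem:modrot}
For $z,z'\in G$ there is a coupling of $\P_z$ and $\P_{z'}$ such that, outside a negligible event, $Z'_t=e^{\ii\vartheta}Z_t$ for all $t\ge\Lambda^{1.5}$, with a random $\vartheta$ that does not depend on $t$.
\end{Lemma}
\begin{proof}
It suffices to succeed by time $\Lambda^{1.45}$ with probability $1/2$, since Lemma \ref{lem:radial}(b) allows us to repeat the attempt $\Lambda^{0.05}$ times. An attempt has three stages.

First run independent copies until $|r_j-r_j'|\le\Lambda^{-0.6}$. By (H2) and $m''\lesssim1$, we have $m'\le1-c$ within distance $3\Lambda^{-0.4}$ of $\rho$. Outside a negligible event both moduli remain in this range, and $r_j-r'_j$ keeps its sign during this stage. By \eqref{radial}, $|r_j-r_j'|$ then has drift at most $-c\,\ell\Lambda^{-1.6}$ per block. It starts below $3\Lambda^{-0.4}$, so by optional stopping the stage ends before time $\Lambda^{1.3}$ with probability $1-\e$.

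Next rotate one copy so that $|M-M'|\le2\Lambda^{-0.6}$. During one further block, both inputs are within $O(\Lambda^{-0.6})$ of the same constant. By \eqref{Pinsker} and (H1), we can couple so that at its end $Y=Y'$ and $|M-M'|\le3\Lambda^{-0.6}$, with probability $1-\e$.

Finally apply Lemma \ref{lem:exact}. This takes time $\Lambda^{1.1}$. Since $w_n\sqrt{T_n}=\sqrt\Lambda$, it fails with probability $O(\Lambda^{-0.1})$.
\end{proof}

\begin{Lemma}\label{lem:H1}
Level $n$ satisfies {\rm(H1)}.
\end{Lemma}
\begin{proof}
\emph{Step 1.} We show that for $a=0$ and $|z|,|z'|\le\log\Lambda$, the two laws at time $2\beta\Lambda^2$ are at distance at most $1/4$. By Lemmas \ref{lem:radial} and \ref{lem:modrot} we may assume $z'=e^{\ii\vartheta_0}z$ with $|\vartheta_0|\le\pi$. After a further time $\Lambda^{1.1}$, all coordinates have $L^2$-norm at most $C$.

We pass to the original time. Put $S=\beta(w_nT_n)^2$, which equals $\beta\Lambda^2$ fast units, and let $\vartheta(t)$ go linearly from $\vartheta_0$ to $0$ in time $S$. Set $u'=e^{\ii\vartheta}u$, let $M_i'$ be its moving averages, and put $D_i=M_i'-e^{\ii\vartheta}M_i$. Then $D_i(0)=0$ and $\dot D_i=-D_i/T_i-\ii\dot\vartheta e^{\ii\vartheta}M_i$, whence $\|D_i\|_2\le CT_i/S$.

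The process $Z'$ solves the level $n$ equation driven by the Brownian motion $\int e^{\ii\vartheta}dW$, with the additional drift $\ii\dot\vartheta u'-\sum_iw_iD_i$. By \eqref{growth}, the cost \eqref{Pinsker} is at most $Cw_nT_n/\sqrt S=C\beta^{-1/2}$. At time $S$ we have $u'=u$ and $\E\sum_iw_i\sqrt{T_i}|D_i|\le C\Lambda^{-1/2}$. Lemma \ref{lem:exact} completes this step.

\emph{Step 2.} At time $2\beta\Lambda^2$, the density \eqref{density} is at least $2p$ with probability $7/8$, where $p=\exp(-C\nu^2\beta^3)$. With Step 1, this shows that the transition kernel $P$ with input $a$ over this time satisfies $\|P(z,\cdot)-P(z',\cdot)\|_{\TV}\le1-p$ for $|z|,|z'|\le\log\Lambda$.

By Lemma \ref{lem:apriori}, $V(z)=|z|$ satisfies $PV\le V/2+K_0$ with a constant $K_0$, and $8K_0\le\log\Lambda$. As in the proof of Harris' theorem in \cite{HM}, $P$ therefore contracts the transport distance associated with
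\[
 \mathbf 1_{\{z\ne z'\}}\Big(2+\frac p{2K_0}\big(V(z)+V(z')\big)\Big)
\]
by the factor $1-p/6$. One checks this separately for $V(z)+V(z')\ge8K_0$ and for $V(z)+V(z')\le8K_0$. A step of $P$ takes $2\beta^3$ units of the natural clock of level $n$, and $12\beta^3/p\le A_n$. This proves (H1).
\end{proof}

\subsection{The phase}
Let $\varphi=\arg M$, $t_1=\Lambda^{1.8}$ and $\delta=t_1/\Lambda^2=\Lambda^{-0.2}$. Differences of angles are taken in $(-\pi,\pi]$. For $r\in[0,\nu]$ consider the generator
\[
 \mathcal A_rf=\frac{\varsigma^2}{2\rho^2}f''-\frac{\beta r}\rho\sin\varphi\;f'
\]
on the circle. Its invariant law $\gamma_r$ has density proportional to $\exp(\theta_r\cos\varphi)$, where $\theta_r=2\beta r\rho/\varsigma^2$. By (H2), (H3) and \eqref{lowervar}, $\theta_r$ is comparable to $\beta r$.

\begin{Lemma}\label{lem:phase}
Let $r\in[0,\nu]$.
\begin{enumerate}
\item[(a)] Fix $r_0>0$. If $|z|\le\log\Lambda$ and $r_0\le|M_0|\le\nu/4$, then $\|\varphi_t-\varphi_0\|_p\le C_{p,r_0}\Lambda^{-0.09}$ under $\P_z^r$ for all $t\le t_1$.
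\item[(b)] For $z\in G$ and every $C^3$-function $f$ on the circle,
\[
 \E_z^rf(\varphi_{t_1})-f(\varphi_0)=\delta\big(\mathcal A_rf(\varphi_0)+\e\|f\|_{C^3}\big).
\]
\item[(c)] The complement of $G$ is $\pi_n^r$-negligible, and $\pi_n^r(f(\varphi))=\gamma_r(f)+\e\|f\|_{C^1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first work under $\P_z$, stopping on the negligible events of \eqref{bounded} and Lemma \ref{lem:radial}(a). The main drift in \eqref{block} is parallel to $X_0$ and so does not change the angle. Write $\zeta_{j+1}$ for the fluctuation in the $j$-th block. Expanding the argument to first order, we obtain for $t\le t_1$, in every $L^p$,
\begin{equation}\label{angle}
 \varphi_t-\varphi_0=N_t+O\big(t\ell^2\Lambda^{-2}+\Lambda^{-0.9}\big),\qquad N_t=\frac1\Lambda\sum_{j<t/\ell}\Im\frac{\zeta_{j+1}}{X_{j\ell}} .
\end{equation}
Here $N$ is a martingale and $\|N_t\|_p\lesssim\sqrt{t_1\ell}/\Lambda$. Together with \eqref{density}, this proves (a).

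Now let $z\in G$, $\Delta=\varphi_{t_1}-\varphi_0$ and $\tau=\ii e^{\ii\varphi_0}$. Along the trajectory $m(|M|)/|M|=1+\e$, and by (a) the tangent direction is $\tau+\e$ in $L^p$. The error in \eqref{angle} is $O(\Lambda^{-0.18})=\e\sqrt\delta$. Summing \eqref{cov} and \eqref{var} over the blocks therefore gives
\begin{equation}\label{second}
 \E_z\Delta^2=\delta\Big(\frac{\varsigma^2}{\rho^2}+\e\Big),\qquad \E_z[\Delta B_{t_1}]=\sigma\Lambda\delta\Big(\frac\tau\rho+\e\Big).
\end{equation}

For the mean, \eqref{angle} is not accurate enough, and we use reflection symmetry. Let $z'$ be the mirror image of $z$ in the line through $0$ and $M_0$, so that $\E_{z'}\Delta=-\E_z\Delta$. Under the coupling of Lemma \ref{lem:modrot}, the two angles have the same increments after time $\Lambda^{1.5}$. By \eqref{angle} and \eqref{var}, up to that time they move by $O(\Lambda^{-1/4})$ in $L^2$. Hence
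\[
 \E_z\Delta=O(\Lambda^{-1/4})=\e\delta .
\]

At time $t_1$, the density \eqref{density} differs from $1+\beta\,a\cdot B_{t_1}/(\sigma\Lambda)$ by $\lesssim\delta$ in $L^2$. For $a=r$ we have $a\cdot\tau=-r\sin\varphi_0$. So \eqref{second} and (a) yield
\[
 \E_z^r\Delta=\delta\Big(-\frac{\beta r}\rho\sin\varphi_0+\e\Big),\qquad \E_z^r\Delta^2=\delta\Big(\frac{\varsigma^2}{\rho^2}+\e\Big),\qquad \E_z^r|\Delta|^3=\e\delta .
\]
Taylor's formula gives (b).

By Lemma \ref{lem:apriori}, the set $\{|z|>\log\Lambda\}$ is $\pi_n^r$-negligible. By stationarity and Lemma \ref{lem:radial}(b) at time $t_1$, so is the complement of $G$. Integrating (b) gives $\pi_n^r(\mathcal A_r\psi)=\e\|\psi\|_{C^3}$ for every $\psi$. The equation $\mathcal A_r\psi=f-\gamma_r(f)$ is solved by two integrations, with $\|\psi\|_{C^3}\le Ce^{C\theta_r}\|f\|_{C^1}\lesssim\|f\|_{C^1}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $n\ge1$]
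Property (H1) is Lemma \ref{lem:H1}.

\emph{Step 1: property {\rm(H2)}.} In the stationary regime $u$ and $M$ have the same mean. So by Lemma \ref{lem:phase}(c),
\begin{equation}\label{response}
 m_n(r)=\rho\,I(\theta_r)+\e,\qquad I(\theta)=\frac{\int_{-\pi}^\pi\cos\varphi\,e^{\theta\cos\varphi}d\varphi}{\int_{-\pi}^\pi e^{\theta\cos\varphi}d\varphi}.
\end{equation}
Both $m_n$ and $r\mapsto I(\theta_r)$ have $C^2$-norm $\lesssim1$, the former by Lemma \ref{lem:reg}. By interpolation, \eqref{response} holds in $C^1([0,\nu])$.

The function $I$ is increasing, $I(0)=0$ and $I'(0)=1/2$. For large $\theta$ we have $1-I(\theta)=O(1/\theta)$ and $I'(\theta)=O(\theta^{-2})$. Since $\beta$ is large and $m_n(0)=0$, it follows that $m_n(r)\ge3r/2$ on $[0,\rho/2]$. On $[\rho/2,\nu]$ it follows that $m_n'\le1/2$ and $|m_n-\rho|\le C/\beta$. So $m_n$ has a unique positive fixed point $\rho_n$, the inequality in (H2) holds with constant $1/4$, and
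\begin{equation}\label{rho}
 |\rho_n-\rho_{n-1}|\le C/\beta_n .
\end{equation}
As $\sum_n1/\beta_n$ is small for large $n_0$, we have $\rho_n\in[\rho_*,2]$.

\emph{Step 2: property {\rm(H3)}.} Let $r=\rho_n$ and $I_0=\frac1{2\pi}\int_{-\pi}^\pi e^{\theta_r\cos\varphi}d\varphi$. The periodic function $\psi$ with
\[
 \psi'=\frac\rho{\beta r}\big(1-I_0^{-1}e^{-\theta_r\cos\varphi}\big)
\]
solves $\mathcal A_r\psi=-\sin\varphi$, and
\begin{equation}\label{ward}
 \frac{\varsigma^2}{\rho^2}\,\gamma_r(\psi'^2)=\frac{\varsigma^2}{\beta^2r^2}\big(1-I_0^{-2}\big)\le\frac{\varsigma^2}{\beta^2r^2}.
\end{equation}
Work under $\pi_n^r$. For a multiple $T\ge1$ of $\delta$, put $U=\Lambda^{-2}\int_0^{T\Lambda^2}\Im u\,dt$. Since $\int_0^t(u-M)=\Lambda(M_t-M_0)$, Lemma \ref{lem:phase}(a),(c) gives
\[
 U=\rho\,\delta\sum_{j<T/\delta}\sin\varphi_{jt_1}+\e T\qquad\text{in }L^2 .
\]
By Lemma \ref{lem:phase}(b) for $\psi$, the sum $\delta\sum_j\sin\varphi_{jt_1}$ equals the martingale part of $\psi(\varphi_{jt_1})$, up to an error $\e T$ and boundary terms $\lesssim1$. By Lemma \ref{lem:phase}(b) for $\psi^2$, Lemma \ref{lem:phase}(c) and \eqref{ward}, each increment of this martingale has variance at most $\delta(\varsigma^2/(\beta r)^2+\e)$.

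On the other hand, Lemma \ref{lem:reg} for level $n$, applied over $\beta^2T$ units of its natural clock, shows that $\beta\|U\|_2-\varsigma_n\sqrt T\lesssim1$. We divide by $\sqrt T$ and choose $T$ to be a sufficiently small positive power of $\Lambda$. This gives
\[
 \rho_n\varsigma_n\le\rho_{n-1}\varsigma_{n-1}+C\Lambda_n^{-c}.
\]
Summing over the levels, $\rho_n\varsigma_n\le2\varsigma_0+1$, and hence $\varsigma_n\le\varsigma_*$.
\end{proof}

\section{Limit distributions}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take the kernel of Section \ref{sec:kernel}, with $\sigma$ and $n_0$ as in Proposition \ref{prop:main}. Its decay is given by Lemma \ref{lem:kernel}. Since all moments are bounded, it suffices to consider weak convergence, which we metrise by the bounded Lipschitz distance $d_{BL}$. Let $q_n^a$ be the law of $u$ under $\pi_n^a$.

\emph{Step 1: the measure $q$.} Consider level $n$ in the fast clock, started at $z$ with $|z|\le2\log\Lambda$ and $|M_0|\le\nu/2$. By \eqref{Pinsker} and (H1) for level $n-1$,
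\begin{equation}\label{freeze}
 \big\|\P_z^a(u_\ell\in\cdot\,)-q_{n-1}^{M_0}\big\|_{\TV}=\e .
\end{equation}
If $z\in G$, the same holds with $\rho e^{\ii\varphi_0}$ in place of $M_0$. We integrate against $\pi_n^r$, and use Lemma \ref{lem:phase}(c) and $\gamma_r(1-\cos)\le C/(\beta r)$. This gives
\[
 d_{BL}\big(q_n^r,q_{n-1}^{\rho_{n-1}}\big)\le C(\beta_nr)^{-1/2}+C\Lambda_n^{-c},\qquad0<r\le\nu_n .
\]
For $r=\rho_n$ the right-hand side is summable. Thus $q_n^{\rho_n}$ converges to a measure $q$, whose mean is $\lim_n\rho_n\ge\rho_*$. Moreover, for every $r_0>0$,
\begin{equation}\label{qlimit}
 \sup_{r_0\le r\le\nu_n}d_{BL}(q_n^r,q)\longrightarrow0 .
\end{equation}

\emph{Step 2: truncation.} Consider the full system \eqref{lift} with bounded initial values. Its coordinates $(u,M_1,\dots,M_n)$ form level $n$ with the adapted input $a(t)=\sum_{i>n}w_iM_i(t)/w_{n+1}$. By \eqref{mild}, all coordinates are bounded in $L^2$. In the natural clock of level $n$, \eqref{scales} therefore gives
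\[
 \|a(t)-M_{n+1}(0)\|_2\le C(t+\beta_{n+1})/\Lambda_{n+1}.
\]
Let $t_n^*$ be the original time corresponding to $\Lambda_{n+1}^{1/2}$ units of this clock. By \eqref{Pinsker}, up to time $t_n^*$ the law of $u$ is within total variation distance $C\Lambda_{n+1}^{-1/4}$ of its law under level $n$ with the constant input $M_{n+1}(0)$.

\emph{Step 3: assertion {\rm(b)}.} Take $u(0)=0$ and $M_i(0)=(-1)^i$. By \eqref{generalg}, $g=k*f$ with $|f|\le L$. So $|g|\le1$ and $\xi=e_1*f\to0$. By Step 2 and (H1), the law of $u(t_n^*)$ is within $o(1)$ of $q_n^a$ with $a=(-1)^{n+1}$. By \eqref{qlimit}, it tends to $q$ along odd $n$ and to the image of $q$ under $u\mapsto-u$ along even $n$. These two measures have different means.

\emph{Step 4: assertion {\rm(a)}.} By rotation invariance we may take $x>0$. Let $n$ be large. By Step 2, on $[t_{n-1}^*,t_n^*]$ we may replace the full system by level $n$ with input $x$, started at $(x,\dots,x)$. In the fast clock we must show that the law of $u_t$ is within $o(1)$ of $q$ as $n\to\infty$, uniformly in $t\ge\Lambda^{1/2}$.

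Fix a small $c_1>0$. For $t\ge\Lambda^{2+c_1}$ the claim follows from (H1) for level $n$ and \eqref{qlimit}. So let $t\le\Lambda^{2+c_1}$, and put $r_0=\min(x,\rho_*)/2$. We apply \eqref{bounded}, Lemma \ref{lem:radial} and \eqref{density} on successive intervals of length $t_1$. Outside a negligible event, $|Z|\le2\log\Lambda$ and $r_0\le|M|\le\nu/2$ throughout, and $Z_{jt_1}\in G$ for $j\ge1$. By \eqref{freeze}, applied at time $t-\ell$, and by \eqref{qlimit}, it remains to show that $\varphi$ is close to zero in probability, uniformly in time. By Lemma \ref{lem:phase}(a) it suffices to do so at the times $jt_1$.

Let $Q_s$ be the semigroup generated by $\mathcal A_x$. Differentiating the flow for $s\le1$ and using parabolic smoothing for $s\ge1$, we get $\sup_s\|Q_s\cos\|_{C^4}\le\exp(\nu^C)\lesssim1$. We telescope Lemma \ref{lem:phase}(b) with the test functions $Q_s\cos$, and use Lemma \ref{lem:phase}(a) for the first interval. This gives
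\[
 \E\cos\varphi_{jt_1}=(Q_{(j-1)\delta}\cos)(0)+\e(1+j\delta).
\]
The error tends to zero if $c_1$ is small, because $j\delta\le\Lambda^{c_1}$. Under $\mathcal A_x$, the process $|\varphi|$ is a one-dimensional diffusion on $[0,\pi]$ and hence stochastically monotone. So $Q_s\cos$ attains its maximum at $0$, and
\[
 (Q_s\cos)(0)\ge\gamma_x(Q_s\cos)=\gamma_x(\cos)\ge1-\frac C{\beta_nx}\longrightarrow1 .
\]
This completes the proof.
\end{proof}

\section{Loss of memory}

In this section $k\in\mathcal K$ is arbitrary.

\subsection{Slowly decaying kernels}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) Fix $t>0$ and, without loss of generality, $\vartheta>0$. On $[0,t]$ put
\[
 f(s)=\vartheta\,k(t-s)\,\|k\|_{L^2([0,t])}^{-2},\qquad\phi=k*f,
\]
and let $\phi=0$ on $(-\infty,0]$. Since $f$ is non-negative and non-decreasing, $\phi$ is non-decreasing. Moreover $\phi(t)=\vartheta$, and $k+L*k=1$ gives
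\[
 \phi'(s)+\int_0^\infty J(r)\big(\phi(s)-\phi(s-r)\big)dr=f(s).
\]
The process $e^{\ii\phi}u$ solves \eqref{memory}, driven by $\int e^{\ii\phi}dW$, with the additional drift
\[
 v(s)=\ii\phi'(s)e^{\ii\phi(s)}u(s)+\int_0^\infty J(r)\big(e^{\ii\phi(s)}-e^{\ii\phi(s-r)}\big)u(s-r)\,dr .
\]
By Minkowski's inequality, $\|v(s)\|_2\le f(s)\sup_r\|u(r)\|_2$. The assertion follows from \eqref{Pinsker}.

(b) From $L(t)\int_0^tk\le(L*k)(t)\le1$ we get $L\in L^2(\R_+)$. Let $u,u'$ be independent solutions started at $x,x'$, let $\mathcal F_t$ be their joint filtration, and put $D=u-u'$. Given $\mathcal F_t$, we can force the difference at time $t+s$ to be $D(t)(1-s)_+$ by using the same noise for both and an additional drift bounded by
\[
 C|D(t)|\big(\mathbf 1_{\{s\le1\}}+L((s-1)_+)\big)+\int_0^\infty J(s+r)|D(t-r)|\,dr .
\]
Hence the relative entropy $\mathcal H_t$ of the two conditional laws of the path after time $t+1$ satisfies $\sup_t\E\mathcal H_t\le C(1+\|L\|_{L^2}^2)$. For a tail event $E$ of the path space, the Bretagnolle--Huber inequality gives
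\[
 \big|\P(u\in E\mid\mathcal F_t)-\P(u'\in E\mid\mathcal F_t)\big|\le1-\tfrac12e^{-\mathcal H_t}.
\]
The left-hand side converges to $|\mathbf 1_E(u)-\mathbf 1_E(u')|$, and $\liminf_t\mathcal H_t<\infty$ almost surely by Fatou's lemma. So the laws of $u$ and $u'$ agree on the tail $\sigma$-field. Reverse martingale convergence now gives the assertion.
\end{proof}

\subsection{One-dimensional equations}

\begin{proof}[Proof of Theorem \ref{thm3}]
Extend $W$ to a two-sided Brownian motion and put $N(t)=\sigma\int_{-\infty}^te_1(t-s)\,dW_s$. This continuous process is stationary and ergodic. It has full support on compact intervals, because every smooth compactly supported function has the form $e_1*f$ with $f\in L^2$. The process $v=u(\cdot\,;x)-N$ solves
\begin{equation}\label{scalar}
 v=\eta+e_1*F(v+N)\ \text{ on }\R_+,\qquad \eta(t)\to c,\quad\eta'(t)\to0\ \text{ almost surely},
\end{equation}
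where $\eta(t)=c+(x-c)\int_t^\infty e_1-\sigma\int_{-\infty}^0e_1(t-s)\,dW_s$. The two limits follow by integration by parts, since $e_1$ is completely monotone and integrable. For every solution of \eqref{scalar}, $|v|+|v'|$ is eventually bounded by $|c|+3\|F\|_\infty+1$.

\emph{Step 1.} Let $v,\tilde v$ solve \eqref{scalar} with limits $c<\tilde c$. We claim that almost surely $D=v-\tilde v$ is eventually non-positive. Let $\mu-1$ be the Lipschitz constant of $F$. Then
\[
 D=\omega+e_\mu*(bD),\qquad0\le b\le2\mu,\qquad\omega(t)\to(c-\tilde c)/\mu<0 .
\]
As $e_\mu$ is non-negative and integrable, there is a deterministic $T$ with the following property. If $t_0$ is large and $D\le0$ on $[t_0-T,t_0]$, then $D^+(t)\le2\mu\int_{t_0}^te_\mu(t-s)D^+(s)\,ds$ for $t\ge t_0$. Gronwall's lemma then gives $D\le0$ on $[t_0,\infty)$. We enlarge $T$ so that also $2\|F\|_\infty\int_T^\infty e_1\le(\tilde c-c)/4$.

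Comparison with a primitive of $F$ shows that, for large $t_0$ and $R$, the integral of
\[
 F\big(R(s-t_0)+v(s)\big)-F\big(R(s-t_0)+\tilde v(s)\big)
\]
over any subinterval of $[t_0-2T,t_0]$ is $O((1+T)/R)$. The same holds after multiplication by the monotone factor $e_1(t-s)$. Fix $R$ large. By \eqref{scalar}, $D\le0$ on $[t_0-T,t_0]$ whenever $t_0$ is large and $N(s)$ is uniformly close enough to $R(s-t_0)$ on $[t_0-2T,t_0]$. By full support and ergodicity, this happens for arbitrarily large $t_0$. The claim follows.

\emph{Step 2.} The map
\[
 v\longmapsto\int_{-\infty}^{\,\cdot}e_\mu(\cdot-s)\big(F(v(s)+N(s))+(\mu-1)v(s)+c\big)\,ds
\]
preserves order. Its iterates, started from the constant $c+\|F\|_\infty$, decrease to a bounded process $v_c$. This process is jointly stationary with $N$ and solves an equation of the form \eqref{scalar}. The function $c\mapsto\E v_c(0)$ is non-decreasing, so it is continuous outside a countable set.

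Let $c$ be a point of continuity. By Step 1, for every $h>0$ both $v_c$ and $u(\cdot\,;x)-N$ eventually lie between $v_{c-h}$ and $v_{c+h}$. Letting $h\to0$ shows that $u(t;x)-N(t)-v_c(t)\to0$ in probability. Hence $u(t;x)$ converges in law to $N(0)+v_c(0)$ for every $x$.
\end{proof}

\end{document}
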